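\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PPP}{\mathcal{P}}
\newcommand{\QQQ}{\mathcal{Q}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\MC}{\textsc{Poset $\exists$-FO-Model Checking}}
\newcommand{\problembox}[4]{\par\medskip\noindent\fbox{%
\begin{minipage}{0.96\linewidth}
#1\hfill\textbf{Parameter:} #3\\
\textbf{Input:} #2\\
\textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Simpler Existential FO Model Checking on Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gajarsk\'y, Hlin\v{e}n\'y,
Obdr\v{z}\'alek and Ordyniak that an existential first-order (FO) sentence
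$\phi$ can be evaluated on an $n$-element poset of width $w$ in time
$h(|\phi|,w)\cdot O(n^2)$. Each variable starts at the bottom of a chain, and
whenever a literal is false, transitivity identifies a variable that has to
move up. This search takes linear time, which leaves enough room to choose the
chains greedily. The proof relies on no external result; in particular, it
needs neither constraint satisfaction theory nor Dilworth's theorem. If a
partition into a bounded number of sorted chains is supplied, the running time
is linear in $n$.
\end{abstract}

\section{Introduction}

In the \emph{model checking} problem we are given a finite structure and a
logical sentence, and have to decide whether the sentence is true in the
structure. For a first-order (FO) sentence $\phi$, exhaustive search does this
in time $n^{O(|\phi|)}$. One would like to know on which structures the
dependence on $\phi$ can be taken out of the exponent, making the problem
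\emph{fixed-parameter tractable} (FPT).

For partially ordered sets this question was first studied by Bova, Ganian and
Szeider~\cite{BGS14}. They evaluated existential sentences in time
$f(|\phi|)\cdot n^{g(w)}$, where $w$ is the \emph{width} of the poset.
Gajarsk\'y, Hlin\v{e}n\'y, Obdr\v{z}\'alek and Ordyniak~\cite{GHOO15} lowered
the exponent to~$2$. Their proof reduces model checking to poset embedding,
computes an optimal chain partition by the algorithm of~\cite{FRS03}, and
guesses a chain for each element to be embedded. They solve the remaining
problem in two ways. The first shows that it is a constraint satisfaction
problem (CSP) with a min polymorphism and calls a general solver, which gives
exponent~$4$. (One could speed this up by importing more CSP
theory~\cite{JC95,MH86}.) The second turns it into an ``interval-monotone''
multicoloured clique problem, and reaches exponent~$2$ by a dynamic program
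that computes minimum and maximum cliques from each other.

The quadratic bound was later extended to all of FO, using a locality theorem
for posets~\cite{GHL15}. That extension also follows from model checking on
structures of bounded twin-width~\cite{BKTW20} and the contraction sequences
of~\cite{BH21}. These arguments prove more, and are considerably longer.

The purpose of this paper is an elementary proof of the main theorem
of~\cite{GHOO15}. The definitions are in Section~\ref{sec:prelim}.

\begin{thm}[{\cite[Theorem 1.1]{GHOO15}}]\label{thm:main}
There is a computable function $h$ such that \MC{} can be solved in time
$h(|\phi|,w)\cdot O(n^2)$ on posets with $n$ elements and width $w$. In
particular, the problem is FPT with respect to $|\phi|$ and $w$.
\end{thm}

Our proof (Section~\ref{sec:proof}) makes two simplifications.
(1)~We work with single literals $x\le y$ and $x\not\le y$ instead of
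embeddings. If each variable sits at the bottom of its chain and a literal is
false, then one use of transitivity shows that a specific variable can never
take its current value. So we discard that value and repeat. This replaces the
polymorphism argument, the clique problem and both solvers.
(2)~Since discarding takes only linear time, we can afford $O(w\log n)$ chains
instead of $w$. These are found by repeatedly removing a longest chain, so
Dilworth's theorem and its algorithmic version are not needed either.
Section~\ref{sec:linear} records the better running times that result when an
optimal partition is used.

The techniques have clear precedents. Guessing a chain for each variable comes
from \cite{BGS14,GHOO15}. Discarding heads of lists is the method by which Garg
and Waldecker~\cite{GW94} find pairwise incomparable states of a distributed
computation; rule~(b) of Algorithm~\ref{alg:discard} is essentially theirs.
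Chase and Garg~\cite{CG98} generalized the method to what they call
\emph{linear predicates}, and in their terms we observe that every conjunction
of order literals is linear. Related procedures are the arc-consistency
algorithm for monotonic constraints~\cite{VDT92} and the pattern matching
algorithm for $321$-avoiding permutations~\cite{ALLV16}. Greedy chain
partitions are standard (see, e.g., \cite{CFJ13,MTK19}), and we analyse them by
Mirsky's height argument~\cite{Mir71}. Our contribution is to notice that these
two greedy procedures alone prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posets and Chains}

A \emph{poset} $\PPP=(P,\le^P)$ consists of a finite nonempty set $P$ and a
reflexive, antisymmetric and transitive relation on it. We write $p<^Pq$ if
$p\le^Pq$ and $p\ne q$. A \emph{chain} is a set of pairwise comparable
elements, and an \emph{antichain} is a set in which no two distinct elements
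are comparable. The largest size of an antichain is denoted by $\width(\PPP)$.
A chain is \emph{sorted} if it is stored as an increasing list.

Running times refer to the usual RAM model. We store $\le^P$ as a matrix, so a
comparison takes constant time. For $n=|P|$, the matrix can be built from a
list of the related pairs in time $O(n^2)$.

\subsection{Existential First-order Logic}

An \emph{existential sentence} has the form
$\phi=\exists x_1\dots\exists x_k\,\psi$, where $\psi$ is a Boolean combination
of atoms $x\le y$ and $x=y$ over the variables $X=\{x_1,\dots,x_k\}$. Its
length is denoted by $|\phi|$. In a poset $\PPP$, the symbol $\le$ is read as
$\le^P$.

\problembox{\MC}{A poset $\PPP$ and an existential sentence $\phi$.}
{$\width(\PPP)$, $|\phi|$}{Does $\PPP\models\phi$ hold?}

By a \emph{literal} we mean an atom $x\le y$ or its negation $x\not\le y$. A
\emph{solution} of a set $\Gamma$ of literals is a map $s\colon X\to P$, not
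necessarily injective, that makes all of them true. Given sets
$L_x\subseteq P$ for $x\in X$, we call $s$ \emph{compatible} with them if
$s(x)\in L_x$ for every~$x$.

\section{Fixed-parameter Tractability Proof}\label{sec:proof}

We prove Theorem~\ref{thm:main} in the following explicit form. As $k\le\ell$,
it shows that one may take $h(\ell,w)=\ell^2(4\ell w)^\ell$.

\begin{thm}\label{thm:explicit}
Let $\PPP$ be a poset with $n$ elements and width $w$, and let $\phi$ be an
existential sentence of length $\ell$ with $k$ variables. Then
$\PPP\models\phi$ can be decided in time
$O(4^\ell\ell^2\,k!\,w^k\cdot n^2)$.
\end{thm}

The heart of the proof is the case of a conjunction of literals in which each
variable is confined to a chain. The chains of different variables may overlap
or coincide.

\begin{algo}\label{alg:discard}
\textsc{Input}: A set $\Gamma$ of $m\ge1$ literals over a set $X$ of $k$
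variables and, for each $x\in X$, its own nonempty sorted chain $L_x$ of
$\PPP$.

\smallskip\noindent\textsc{Output}: Whether $\Gamma$ has a solution compatible
with the chains $L_x$.

\smallskip\noindent\textsc{Algorithm}: Let $a(x)$ always denote the least
element currently in $L_x$. Repeat the following steps.
\begin{enumerate}[itemsep=1pt]
\item If $a$ is a solution of $\Gamma$, stop with \textsc{Yes}.
\item Otherwise pick a literal of $\Gamma$ that is false under $a$.
  \begin{enumerate}[label=(\alph*),nosep]
  \item If it is $x\le y$, delete $a(y)$ from $L_y$.
  \item If it is $x\not\le y$, delete $a(x)$ from $L_x$.
  \end{enumerate}
\item If the shortened list is empty, stop with \textsc{No}.
\end{enumerate}
\end{algo}

\begin{lem}\label{lem:discard}
Algorithm~\ref{alg:discard} is correct and runs in time $O(kmn)$.
\end{lem}

\begin{proof}
The answer \textsc{Yes} is witnessed by $a$. For the answer \textsc{No}, it
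suffices to show that a solution $s$ compatible with the current lists remains
compatible after step~2. We have $a(z)\le^Ps(z)$ for every variable $z$,
because $a(z)$ is the least element of $L_z$.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item If the literal is $x\le y$ and $s(y)=a(y)$, then
  $a(x)\le^Ps(x)\le^Ps(y)=a(y)$. But the literal is false under $a$.
\item If the literal is $x\not\le y$ and $s(x)=a(x)$, then
  $s(x)=a(x)\le^Pa(y)\le^Ps(y)$. But the literal is true under $s$.
\end{enumerate}
So the value that $s$ gives to a variable is never deleted from its list.

Each list is represented by a pointer into a sorted chain. There are at most
$kn$ deletions, and each iteration takes time $O(m)$.
\end{proof}

It remains to supply the chains.

\begin{lem}\label{lem:chains}
A poset with $n$ elements and width $w$ can be partitioned into at most
$1+w\ln n$ sorted chains in time $O(wn^2)$, without knowledge of $w$.
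\end{lem}

\begin{proof}
In time $O(n^2)$, sort the elements by the number of elements below them. Then
$q$ precedes $p$ whenever $q<^Pp$. Start with $R=P$ and, while
$R\neq\emptyset$, perform the following round. Going through $R$ in the sorted
order, compute
\[
  d(p)=1+\max\{\,d(q)\mid q\in R,\ q<^Pp\,\},\qquad\text{where }\max\emptyset=0 .
\]
Elements with the same value of $d$ form an antichain, so the largest value is
at least $|R|/w$. Tracing the maxima back from an element with this value gives
a sorted chain of at least $|R|/w$ elements. Output this chain and remove it
from $R$.

After $i$ rounds, $|R|\le n(1-1/w)^i\le n\mathrm{e}^{-i/w}$, so a further round
takes place only if $i\le w\ln n$. A round takes time $O(n|R|)$, and the total
is $O\big(n^2\sum_{i\ge0}(1-1/w)^i\big)=O(wn^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $\phi=\exists x_1\dots\exists x_k\,\psi$. Replace each atom $x=y$ by
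$x\le y\wedge y\le x$, so that $\psi$ becomes a Boolean combination of
$m\le2\ell$ atoms of the form $x\le y$. Each row of its truth table specifies a
set $\Gamma$ of $m$ literals, and $\PPP\models\phi$ if and only if, for some
row in which $\psi$ is true, $\Gamma$ has a solution.

Partition $P$ into $t\le w(1+\ln n)$ sorted chains by Lemma~\ref{lem:chains}.
Run Algorithm~\ref{alg:discard} for each of the at most $4^\ell$ true rows and
each of the $t^k$ ways of assigning one of these chains to every variable.
Accept if some run answers \textsc{Yes}. This is correct, since every map
$X\to P$ is compatible with one of the assignments. By
Lemma~\ref{lem:discard}, the time spent apart from finding the partition is
\begin{equation}\label{eq:time}
  O(4^\ell\ell^2\,t^k\cdot n).
\end{equation}
Finally, the inequality $u^k/k!\le\mathrm{e}^u$ with $u=1+\ln n$ gives
$t^k\le\mathrm{e}\,k!\,w^k\,n$. Substituting this into~\eqref{eq:time} and
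adding $O(wn^2)$ for the partition yields the claimed bound.
\end{proof}

\section{Embedding and Linear Time}\label{sec:linear}

The proof of Theorem~\ref{thm:main} is now complete. Here we note that it also
recovers, and improves, the bounds of~\cite{GHOO15} for the embedding problem.
An \emph{embedding} of a poset $\QQQ=(Q,\le^Q)$ into $\PPP$ is a map
$s\colon Q\to P$ such that $q\le^Qq'\iff s(q)\le^Ps(q')$ for all $q,q'\in Q$.
Such a map is injective, by antisymmetry of $\le^Q$.

\begin{cor}\label{cor:linear}
Suppose that the matrix of an $n$-element poset $\PPP$ and a partition of $P$
into $t$ sorted chains are given in memory. Then one can decide
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item whether an existential sentence of length $\ell$ with $k$ variables holds
  in $\PPP$, in time $O(4^\ell\ell^2\,t^k\cdot n)$;
\item whether a poset $\QQQ$ embeds into $\PPP$, in time
  $O(t^{|Q|}\,|Q|^3\cdot n)$.
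\end{enumerate}
\end{cor}

\begin{proof}
Part~(i) is~\eqref{eq:time}. For~(ii), use the elements of $Q$ as variables.
For each pair $(q,q')\in Q^2$, put into $\Gamma$ the literal $q\le q'$ if
$q\le^Qq'$, and $q\not\le q'$ otherwise. The solutions of $\Gamma$ are exactly
the embeddings. Now run Algorithm~\ref{alg:discard} for each of the $t^{|Q|}$
assignments of chains.
\end{proof}

\begin{rem}
A poset of width $w$ can be partitioned into $w$ chains in time
$O(wn^2)$~\cite[Theorem~1]{FRS03}, and the chains can then be sorted in time
$O(n\log n)$. Hence embedding is decidable in time
$O(wn^2+w^{|Q|}|Q|^3n)$, compared with $O(w^{|Q|}|Q|^3n^2)$
in~\cite[Section~4]{GHOO15}. Moreover, given constant-time comparisons and an
upper bound $w$ on the width, a partition into at most $w$ chains can be found
in time $O(w^2n\log n)$~\cite{DKM11}. In that setting,
Corollary~\ref{cor:linear} solves \MC{} in time
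$O(w^2n\log n+4^\ell\ell^2w^kn)$.
\end{rem}

\section{Conclusions}

Quadratic-time existential model checking on posets of bounded width rests on
two facts. Every subset of the poset contains a long chain, and along chains a
false literal tells us which variable to advance. We have not revisited the
kernelization lower bound of~\cite{GHOO15}, which is independent of
Theorem~\ref{thm:main}.

Our argument depends on fixing the chains of all variables and the truth values
of all atoms in advance, and so it does not directly handle alternating
quantifiers. It would be interesting to find a comparably short proof of the
theorem of~\cite{GHL15} for full FO logic.

\begin{thebibliography}{GHOO15}\small

\bibitem[ALLV16]{ALLV16}
M.~Albert, M.-L.~Lackner, M.~Lackner and V.~Vatter.
The complexity of pattern matching for 321-avoiding and skew-merged
permutations. \emph{Discrete Math. Theor. Comput. Sci.}, 18(2), \#11, 2016.

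\bibitem[BGS14]{BGS14}
S.~Bova, R.~Ganian and S.~Szeider.
Model checking existential logic on partially ordered sets.
In \emph{CSL-LICS 2014}. arXiv:1405.2891.

\bibitem[BH21]{BH21}
J.~Balab\'an and P.~Hlin\v{e}n\'y.
Twin-width is linear in the poset width.
In \emph{IPEC 2021}. arXiv:2106.15337.

\bibitem[BKTW20]{BKTW20}
\'E.~Bonnet, E.~J.~Kim, S.~Thomass\'e and R.~Watrigant.
Twin-width I: tractable FO model checking.
In \emph{FOCS 2020}. arXiv:2004.14789.

\bibitem[CFJ$^+$13]{CFJ13}
J.~Cardinal, S.~Fiorini, G.~Joret, R.~Jungers and J.~I.~Munro.
Sorting under partial information (without the ellipsoid algorithm).
\emph{Combinatorica}, 33, 2013. arXiv:0911.0086.

\bibitem[CG98]{CG98}
C.~M.~Chase and V.~K.~Garg.
Detection of global predicates: techniques and their limitations.
\emph{Distributed Computing}, 11(4), 1998.

\bibitem[DKM$^+$11]{DKM11}
C.~Daskalakis, R.~M.~Karp, E.~Mossel, S.~Riesenfeld and E.~Verbin.
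Sorting and selection in posets.
\emph{SIAM J. Comput.}, 40(3), 2011. See Theorem~2 of arXiv:0707.1532.

\bibitem[FRS03]{FRS03}
S.~Felsner, V.~Raghavan and J.~Spinrad.
Recognition algorithms for orders of small width and graphs of small Dilworth
number. \emph{Order}, 20:351--364, 2003.

\bibitem[GHL$^+$15]{GHL15}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, D.~Lokshtanov, J.~Obdr\v{z}\'alek,
S.~Ordyniak, M.~S.~Ramanujan and S.~Saurabh.
FO model checking on posets of bounded width.
In \emph{FOCS 2015}. arXiv:1504.04115.

\bibitem[GHOO15]{GHOO15}
J.~Gajarsk\'y, P.~Hlin\v{e}n\'y, J.~Obdr\v{z}\'alek and S.~Ordyniak.
Faster existential FO model checking on posets.
\emph{Log. Methods Comput. Sci.}, 11(4:8):1--13, 2015. arXiv:1409.4433.

\bibitem[GW94]{GW94}
V.~K.~Garg and B.~Waldecker.
Detection of weak unstable predicates in distributed programs.
\emph{IEEE Trans. Parallel Distrib. Syst.}, 5(3):299--307, 1994.

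\bibitem[JC95]{JC95}
P.~G.~Jeavons and M.~C.~Cooper.
Tractable constraints on ordered domains.
\emph{Artificial Intelligence}, 79(2), 1995.

\bibitem[MH86]{MH86}
R.~Mohr and T.~C.~Henderson.
Arc and path consistency revisited.
\emph{Artificial Intelligence}, 28(2), 1986.

\bibitem[Mir71]{Mir71}
L.~Mirsky.
A dual of Dilworth's decomposition theorem.
\emph{Amer. Math. Monthly}, 78(8):876--877, 1971.

\bibitem[MTK$^+$19]{MTK19}
V.~M\"akinen, A.~I.~Tomescu, A.~Kuosmanen, T.~Paavilainen, T.~Gagie and
R.~Chikhi.
Sparse dynamic programming on DAGs with small width.
\emph{ACM Trans. Algorithms}, 15(2), 2019.

\bibitem[VDT92]{VDT92}
P.~Van Hentenryck, Y.~Deville and C.-M.~Teng.
A generic arc-consistency algorithm and its specializations.
\emph{Artificial Intelligence}, 57:291--321, 1992.

\end{thebibliography}
\end{document}
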